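\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}

\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\title{\sc A short proof of the stringy Libgober--Wood identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be an $n$-dimensional complex projective variety with log-terminal
singularities. Batyrev proved that the second derivative of the stringy
$E$-function $E_{\st}(X;u,1)$ at $u=1$ is a linear combination of the stringy
Euler number and a stringy Chern number $c_{\st}^{1,n-1}(X)$. His proof starts
from the theorem of Libgober and Wood for smooth varieties.

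We obtain both theorems at once from the Riemann--Roch formula and the first two
terms of one power series. The same series describes the Chern roots, the
exceptional divisors and the discrepancies, and the passage from the smooth to
the singular case takes one line of algebra.
\end{abstract}

\section{Introduction}

Let $V$ be a smooth complex projective variety of dimension $n$, and let
\[ E(V;u,v):=\sum_{p,q}(-1)^{p+q}h^{p,q}(V)\,u^pv^q \]
be its $E$-polynomial. Libgober and Wood \cite{LW} found that this polynomial
determines the Chern number $c_1(V)c_{n-1}(V)$ (see also Salamon \cite{S}, and
Li \cite{Li} for a direct proof):

\begin{theo}\label{smooth}
\[ \frac{d^2}{du^2}E(V;u,1)\Big|_{u=1}
 =\frac{3n^2-5n}{12}\,c_n(V)+\frac16\,c_1(V)c_{n-1}(V). \]
\end{theo}

Batyrev \cite[Theorem 3.8]{B2} extended this to all projective varieties $X$
with log-terminal singularities, in the form
\begin{equation}\label{goal}
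 \frac{d^2}{du^2}E_{\st}(X;u,1)\Big|_{u=1}
 =\frac{3n^2-5n}{12}\,e_{\st}(X)+\frac16\,c_{\st}^{1,n-1}(X).
\end{equation}
His argument, the only one we know of in this generality, works with the
intersections $D_J$ of the exceptional divisors of a resolution. It applies
\ref{smooth} and a formula for the first derivative to each $D_J$, which
produces five sums over $J$. It then uses a recursion between the Chern numbers
of $D_J$ and $D_{J\setminus\{j\}}$ to cancel terms that belong to different
$J$. Douai \cite{D} proves a version for polytopes by a similar computation, and
Batyrev and Schaller \cite{BS} apply (\ref{goal}) to toric varieties.

The aim of this note is a simpler proof of (\ref{goal}). We put $u=e^t$ and show
that $u^{-n/2}E_{\st}(X;u,1)$ is the integral of a product on the resolution.
Modulo $t^4$, each factor is its value at $t=0$ times $1+\frac{t^2}{24}\ell$,
where $\ell=1+2x_i$ for a Chern root $x_i$ and $\ell=2a_j[D_j]$ for a divisor
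$D_j$ of discrepancy $a_j$. These linear forms add up to $n$ plus twice the
pullback of $c_1(X)$, and (\ref{goal}) follows. The proof uses only the
Hirzebruch--Riemann--Roch theorem and the normal bundle sequence. It needs no
duality and no recursion, and it yields \ref{smooth} as the case without
divisors.

Several of the ideas are taken from earlier work. Expanding the Riemann--Roch
formula at $u=1$ is the idea of \cite{LW}, and the Chern roots are rescaled as
in Hirzebruch's $T_y$-class \cite{H}. The summation of $E_{\st}(X;u,1)$ into a
product is due to Borisov and Libgober \cite[Proposition 3.9]{BL}, who used it
to compare $E_{\st}$ with their elliptic genus; we prove it again below. The
fact that the resulting class tends to the stringy Chern class of \cite{A,FLNU}
as $u\to1$ can be found in \cite{BSY}. Centring the exponents and adding the
quadratic terms of $\sinh$-quotients is a familiar way to compute the variance
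of the spectrum of a weighted homogeneous singularity. It is recalled by
Becerra, Katzarkov and Lupercio \cite[\S1.2]{BKL}, who also prove a logarithmic
version of \ref{smooth}. Our contribution is the factorization \ref{key} of the
term that follows the stringy Chern class, and the proof of (\ref{goal}) that
it gives.

\section{Stringy Hodge numbers}

We recall the definitions from \cite{B1,B2}. From now on $X$ is a complex
projective variety of dimension $n$ with at worst log-terminal singularities.
Fix a resolution $\rho:Y\to X$, with $Y$ projective, whose exceptional locus
consists of smooth divisors $D_j$ $(j\in I)$ with normal crossings. Then
\[ K_Y=\rho^*K_X+\sum_{j\in I}a_jD_j,\qquad a_j\in\Q,\quad a_j>-1. \]
Let $x_1,\dots,x_n$ be the Chern roots of $T_Y$, and let $d_j\in H^2(Y,\Q)$ be
the class of $D_j$. With $c_1(X):=-[K_X]$, the last formula gives
\begin{equation}\label{discr}
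 \sum_{i=1}^n x_i+\sum_{j\in I}a_jd_j=\rho^*c_1(X).
\end{equation}
For $J\subset I$ put $D_J:=\bigcap_{j\in J}D_j$, so that $D_\emptyset=Y$, and
let $\iota_J:D_J\to Y$ be the inclusion. Each $D_J$ is empty or smooth of pure
dimension $n-|J|$. Its class is $\prod_{j\in J}d_j$ and its normal bundle is
$\bigoplus_{j\in J}\mathcal{O}_{D_J}(D_j)$. An empty $D_J$ contributes zero to
all sums below.

\begin{dfn}\label{def-e}
{\rm The {\bf stringy $E$-function} and the {\bf stringy Euler number} of $X$
are
\begin{align*}
 E_{\st}(X;u,v)&:=\sum_{J\subset I}E(D_J;u,v)
   \prod_{j\in J}\left(\frac{uv-1}{(uv)^{a_j+1}-1}-1\right),\\
 e_{\st}(X)&:=\sum_{J\subset I}c_{n-|J|}(D_J)
   \prod_{j\in J}\frac{-a_j}{a_j+1}.
\end{align*}}
\end{dfn}

\begin{dfn}
{\rm Suppose that the singularities of $X$ are Gorenstein canonical and that
$E_{\st}(X;u,v)$ is a polynomial. The {\bf stringy Hodge numbers} of $X$ are
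then defined by
\[ E_{\st}(X;u,v)=\sum_{p,q}(-1)^{p+q}h^{p,q}_{\st}(X)\,u^pv^q. \]}
\end{dfn}

\begin{rem}
{\rm We always put $u=e^t$ and $u^a=e^{at}$. The function $E_{\st}(X;e^t,1)$
extends analytically to $t=0$, and we identify it with its Taylor series.}
\end{rem}

\section{The number $c_{\st}^{1,n-1}(X)$}

\begin{dfn}\label{def-c}
{\rm Following \cite{B2}, we set
\[ c_{\st}^{1,n-1}(X):=\sum_{J\subset I}
 \left(\int_{D_J}\iota_J^*\rho^*c_1(X)\;c_{n-|J|-1}(D_J)\right)
 \prod_{j\in J}\frac{-a_j}{a_j+1}. \]}
\end{dfn}

The proof rests on the series
\[ Q(x):=u^{-1/2}\,x\,\frac{u^{x+1}-1}{u^x-1}
 =(1+x)\,\frac{S(t(1+x))}{S(tx)}\in\Q[x][[t^2]], \]
where $S(z)=\frac{\sinh(z/2)}{z/2}=1+\frac{z^2}{24}+O(z^4)$. Put $\eps:=t^2/24$.
Since $(1+x)^2-x^2=1+2x$, we have
\begin{equation}\label{expand}
 Q(x)\equiv(1+x)\bigl(1+\eps(1+2x)\bigr)\pmod{t^4}.
\end{equation}
In particular, $Q(a_j)$ and $Q(d_j)$ are invertible in $H^{2*}(Y,\Q)[[t]]$.

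For a smooth projective variety $V$ with Chern roots $y_1,\dots,y_m$ put
$T(V):=\prod_kQ(y_k)$. At $t=0$ this is the total Chern class $c(V)$. Define
\[ T_{\st}:=\sum_{J\subset I}\iota_{J*}T(D_J)\prod_{j\in J}\frac{-a_j}{Q(a_j)},
 \qquad
 C:=T_{\st}|_{t=0}=\sum_{J\subset I}\iota_{J*}c(D_J)
 \prod_{j\in J}\frac{-a_j}{a_j+1}. \]
Definitions \ref{def-e} and \ref{def-c} now read
\begin{equation}\label{numbers}
 e_{\st}(X)=\int_YC,\qquad c_{\st}^{1,n-1}(X)=\int_Y\rho^*c_1(X)\,C.
\end{equation}

\begin{prop}\label{rr}
One has
\[ u^{-n/2}E_{\st}(X;u,1)=\int_YT_{\st}. \]
\end{prop}

\begin{proof}
For $V$ smooth and projective of dimension $m$, the Hirzebruch--Riemann--Roch
theorem \cite{H}, applied to the bundles $\Omega^p_V$, states that
\[ E(V;u,1)=\sum_p(-u)^p\chi(V,\Omega_V^p)
 =\int_V\prod_{k=1}^m y_k\,\frac{1-ue^{-y_k}}{1-e^{-y_k}}. \]
Replacing every $y_k$ by $-ty_k$ multiplies the integral by $(-t)^m$ and turns
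the $k$-th factor into $-t\,u^{1/2}Q(y_k)$. Hence
$E(V;u,1)=u^{m/2}\int_VT(V)$. The weights in \ref{def-e} are given by the same
series:
\[ \frac{u-1}{u^{a+1}-1}-1=-u\,\frac{u^a-1}{u^{a+1}-1}
 =u^{1/2}\,\frac{-a}{Q(a)}. \]
Substitute these two formulas into \ref{def-e}. Every term carries the power
$u^{(n-|J|)/2}\,u^{|J|/2}=u^{n/2}$.
\end{proof}

\begin{prop}\label{key}
One has
\[ T_{\st}\equiv C\cdot\Bigl(1+\eps\bigl(n+2\rho^*c_1(X)\bigr)\Bigr)
 \pmod{t^4}. \]
\end{prop}

\begin{proof}
The normal bundle sequence of $D_J$ and the projection formula give
$\iota_{J*}T(D_J)=T(Y)\prod_{j\in J}d_j/Q(d_j)$. Summing over $J$, we get
\[ T_{\st}=\prod_{i=1}^nQ(x_i)\;
 \prod_{j\in I}\left(1-\frac{a_jd_j}{Q(a_j)Q(d_j)}\right). \]
We work modulo $t^4$, so that $\eps^2=0$. By (\ref{expand}) and the identity
$(1+a)(1+d)-ad=1+a+d$,
\[ 1-\frac{ad}{Q(a)Q(d)}
 \equiv1-\frac{ad\,\bigl(1-2\eps(1+a+d)\bigr)}{(1+a)(1+d)}
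 =\frac{1+a+d}{(1+a)(1+d)}\,(1+2\eps\,ad). \]
Thus each factor of $T_{\st}$ is its value at $t=0$ multiplied by
$1+\eps(1+2x_i)$ or by $1+2\eps a_jd_j$. The values at $t=0$ have product $C$,
so
\[ T_{\st}\equiv C\cdot\Bigl(1+\eps\Bigl(n+2\sum_{i}x_i
 +2\sum_{j}a_jd_j\Bigr)\Bigr). \]
It remains to apply (\ref{discr}).
\end{proof}

\begin{theo}\label{main}
For every $n$-dimensional projective variety $X$ with at worst log-terminal
singularities,
\[ \frac{d^2}{du^2}E_{\st}(X;u,1)\Big|_{u=1}
 =\frac{3n^2-5n}{12}\,e_{\st}(X)+\frac16\,c_{\st}^{1,n-1}(X). \]
\end{theo}

\begin{proof}
Put $F(t):=e^{-nt/2}E_{\st}(X;e^t,1)$. By \ref{rr}, \ref{key} and
(\ref{numbers}),
\begin{equation}\label{F}
 F(t)=e_{\st}(X)+\frac{t^2}{24}\Bigl(n\,e_{\st}(X)+2c_{\st}^{1,n-1}(X)\Bigr)
 +O(t^4).
\end{equation}
Since $u^2\frac{d^2}{du^2}=\frac{d}{dt}\bigl(\frac{d}{dt}-1\bigr)$ and
$F'(0)=0$, the required derivative is
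\[ \frac n2\Bigl(\frac n2-1\Bigr)F(0)+F''(0)
 =\Bigl(\frac{n^2-2n}{4}+\frac n{12}\Bigr)e_{\st}(X)
 +\frac16\,c_{\st}^{1,n-1}(X). \]
The coefficient of $e_{\st}(X)$ equals $(3n^2-5n)/12$.
\end{proof}

\begin{rem}
{\rm For $I=\emptyset$ this proves \ref{smooth}. In general the argument uses
only $a_j\neq-1$ and (\ref{discr}). It therefore applies to any divisor
$\sum a_jD_j$ with simple normal crossings and rational coefficients
$a_j\neq-1$, once $\rho^*c_1(X)$ is replaced by $c_1(Y)+\sum a_jd_j$. This
includes log resolutions of Kawamata log-terminal pairs.}
\end{rem}

The corollaries drawn in \cite{B2} can be read off from (\ref{F}).

\begin{coro}
All resolutions $\rho$ as above give the same number $c_{\st}^{1,n-1}(X)$.
\end{coro}

\begin{proof}
By (\ref{F}), this number equals $6F''(0)-\frac n2F(0)$. The function $E_{\st}$,
and with it $F$, is independent of $\rho$ by \cite[Theorem 3.4]{B1}.
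\end{proof}

\begin{coro}\label{hodge}
If the stringy Hodge numbers of $X$ are defined, then
\[ \sum_{p,q}(-1)^{p+q}h^{p,q}_{\st}(X)\Bigl(p-\frac n2\Bigr)^2
 =\frac n{12}\,e_{\st}(X)+\frac16\,c_{\st}^{1,n-1}(X). \]
\end{coro}

\begin{proof}
In this case $F(t)=\sum_{p,q}(-1)^{p+q}h^{p,q}_{\st}(X)\,e^{(p-n/2)t}$, so both
sides are equal to $F''(0)$.
\end{proof}

\begin{coro}
If $K_X$ is numerically trivial, for instance if $X$ is a Calabi--Yau variety,
then the term $c_{\st}^{1,n-1}(X)$ in {\rm\ref{main}} and {\rm\ref{hodge}}
vanishes.
\end{coro}

\begin{proof}
By (\ref{numbers}), it is the degree of $-\rho^*K_X$ on a $1$-cycle with
rational coefficients.
\end{proof}

\section{Virasoro Algebra}

Eguchi, Hori, Jinzenji and Xiong \cite{EHX,EJX} proposed Virasoro constraints
for the Gromov--Witten invariants of a smooth projective variety $V$, with
central charge $c_n(V)$. For their operators the relation $[L_1,L_{-1}]=2L_0$
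requires \ref{smooth}, as explained in \cite[\S4]{B2}. The corresponding
condition for a singular variety, with central charge $e_{\st}(X)$, is the
following form of (\ref{F}):
\[ \frac14F(0)-F''(0)
 =\frac16\left(\frac{3-n}{2}\,e_{\st}(X)-c_{\st}^{1,n-1}(X)\right). \]
When the stringy Hodge numbers are defined, the left-hand side equals
\[ \sum_{p,q}(-1)^{p+q}h^{p,q}_{\st}(X)
 \Bigl(\frac{n+1}{2}-p\Bigr)\Bigl(p-\frac{n-1}{2}\Bigr), \]
because the product of the last two factors is $\frac14-(p-\frac n2)^2$.
Batyrev regards this identity as evidence for his conjecture that Virasoro
operators exist for log-terminal varieties. We make no claim about the
conjecture itself.

\end{document}
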